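\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\op}{\operatorname}
\newcommand{\mcl}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\ep}{\epsilon}
\newcommand{\bdy}{\partial}
\newcommand{\UI}{UIHPQ$_{\mathrm S}$}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{A short proof of the convergence of the self-avoiding walk on random quadrangulations to SLE$_{8/3}$ on $\sqrt{8/3}$-Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gwynne and Miller that uniform infinite half-planar quadrangulations glued along their boundaries converge, in the local Gromov-Hausdorff-Prokhorov-uniform topology, to Brownian half-planes glued in the same way. The gluing interface is a self-avoiding walk, and the limit is known to be SLE$_{8/3}$ on a $\sqrt{8/3}$-Liouville quantum gravity surface. We re-route a geodesic so that it crosses the interface a bounded number of times, and charge each detour to an excursion of the geodesic away from the interface. The pigeonhole principle then gives a range of scales at which the total charge is small. The inputs are the law of one peeling step and the scaling limit of a single half-plane, and only first moments of the peeling process are estimated. The chordal case and the two whole-plane cases are proved together.
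\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{Self-avoiding walk on random quadrangulations}

A \emph{self-avoiding walk} (SAW) on a graph is a path which visits no vertex twice. Lawler, Schramm, and Werner~\cite{LSW} conjectured that the uniform SAW on a planar lattice converges to SLE$_{8/3}$. On random planar maps the model goes back to Duplantier and Kostov~\cite{DK}, and there one has an extra tool: cutting the map along the walk leaves maps with simple boundary. In infinite volume the pieces are copies of the \emph{uniform infinite half-planar quadrangulation with simple boundary} (\UI). This is the local limit of uniform quadrangulations with simple boundary when first the area and then the perimeter tends to infinity~\cite{CM}. The local limits of uniform SAW-decorated quadrangulations are thus obtained by gluing one or two copies of the \UI{} along the boundary, and the walk is the gluing interface; see~\cite{CC} and~\cite[Section~1.1]{GM21}.

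\subsubsection{Gluing and scaling limits}

A single \UI{} converges after rescaling to the \emph{Brownian half-plane}~\cite{GM17} (see also~\cite{BMR} for general boundaries). Gwynne and Miller~\cite{GM21} proved that the glued maps converge to the corresponding metric gluings of Brownian half-planes. This does not follow formally from the convergence of the pieces. The metric gluing is defined by paths which cross the interface finitely many times, whereas a discrete geodesic could profit from a number of crossings which grows with the scale.

The proof in~\cite{GM21} has three parts. First, moments of every order $p<3/2$ are bounded for a peeling exploration of the glued map. Second, two multi-scale arguments show that any subsequential limit is bi-Lipschitz equivalent to the metric gluing, and that its geodesics spend a positive fraction of their time off the interface. Third, the optimal Lipschitz constant is shown to be $1$. We know of no other proof of the theorem.

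Here we prove directly, in the discrete model, that boundedly many crossings suffice up to a small error. The argument needs no moments of order greater than one for the exploration, no H\"older estimates, and no bi-Lipschitz comparison.

\subsubsection{Relation to earlier work}

Several ingredients are borrowed. Peeling a glued map in layers, in order to bound distances from below, is due independently to Caraceni and Curien~\cite{CC} and to Gwynne and Miller~\cite{GM21}. The recursion in Lemma~\ref{lem-moment} follows~\cite[Section~5.1]{GM21}. From~\cite[Sections~5.4 and~6]{GM21} we also take three ideas: to grow a peeling cluster in stages until a good scale appears, to re-route a path along the boundary of that cluster, and to use that paths which stay near the interface are long. We prove all of the statements of this kind that we need.

What is new is the charging argument of Section~\ref{sec-reroute}, together with the first moment iteration of Section~\ref{sec-good} which supplies its input. The charging argument is similar in spirit to the use of porosity in removability theorems, where the cost of bypassing a set is bounded by a convergent sum over nearby holes; see, e.g.,~\cite{Kos}. A different problem, that of showing that the metric gluing agrees with conformal welding, is solved in~\cite{GM19,HM}.

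\subsection{Main results}
\label{sec-results}

We view graphs as metric spaces in which each edge is a unit interval. The boundary path of a \UI{} is then a unit speed curve indexed by $\BB R$, which is at a vertex at integer times and at the root vertex at time $0$. We consider three choices of a map $Q$, curves $\lambda_\pm$, and an interval $\BB I$.
\begin{itemize}
\item \emph{Chordal case} (zip): $Q$ is the disjoint union of two independent copies of the \UI, $\lambda_\pm$ are their boundary paths, and $\BB I=[0,\infty)$.
\item \emph{Two-sided whole-plane case} (full): the same, with $\BB I=\BB R$.
\item \emph{One-sided whole-plane case} (cone): $Q$ is one \UI{} with boundary path $\lambda$, $\lambda_\pm(t)=\lambda(\pm t)$, and $\BB I=[0,\infty)$.
\end{itemize}
The \emph{glued map} $G$ is obtained from $Q$ by identifying $\lambda_-(t)$ with $\lambda_+(t)$ for each $t\in\BB I$. The image of $\lambda_+|_{\BB I}$ is the \emph{interface}, i.e., the SAW. For $n\in\BB N$ we use the scaling
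\begin{equation}\label{eqn-scaling}
(9/8)^{1/4}n^{-1/4}\times\text{graph distance},\qquad
\text{mass } (4n)^{-1}\deg(v) \text{ at each vertex } v,\qquad
t\mapsto \lambda_\pm\big(\tfrac{2^{3/2}}{3}n^{1/2}t\big).
\end{equation}
Let $\frk G^n$ be $G$ with this metric, measure, and parameterization of the interface.

In the continuum, let $X$ be the disjoint union of two independent Brownian half-planes, or a single one in the cone case. Let $d_\infty$ be its metric and $\mu$ its area measure. Define $\eta_\pm$ from the boundary paths, parameterized by boundary length, as $\lambda_\pm$ were defined above. Let $\frk X$ be the metric gluing of $X$ under $\eta_-(t)\sim\eta_+(t)$, $t\in\BB I$, equipped with the images of $\mu$ and $\eta_+|_{\BB I}$. Metric gluing and the local Gromov-Hausdorff-Prokhorov-uniform (GHPU) topology are recalled in Section~\ref{sec-ghpu}. A subscript indicates the case. The following are Theorems~1.1--1.3 of~\cite{GM21}.

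\begin{thm}[Chordal case]\label{thm-zip}
$\frk G^n_{\op{zip}}\to\frk X_{\op{zip}}$ in law in the local GHPU topology.
\end{thm}

\begin{thm}[Two-sided whole-plane case]\label{thm-full}
$\frk G^n_{\op{full}}\to\frk X_{\op{full}}$ in law in the local GHPU topology.
\end{thm}

\begin{thm}[One-sided whole-plane case]\label{thm-cone}
$\frk G^n_{\op{cone}}\to\frk X_{\op{cone}}$ in law in the local GHPU topology.
\end{thm}

As in~\cite{GM21}, the description of the limits in terms of $\sqrt{8/3}$-Liouville quantum gravity is supplied by~\cite{GM19}, and it plays no role in the proofs. It says that $\frk X_{\op{zip}}$ is a weight-$4$ quantum wedge with an independent chordal SLE$_{8/3}$, and that $\frk X_{\op{cone}}$ is a weight-$2$ quantum cone with an independent whole-plane SLE$_{8/3}$. The space $\frk X_{\op{full}}$ is a weight-$4$ quantum cone with an independent two-sided curve, made of a whole-plane SLE$_{8/3}(2)$ and a chordal SLE$_{8/3}$ in its complement. All of these curves are parameterized by quantum length.

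\subsection{Outline}

Throughout, distances of order $r$ correspond to boundary lengths of order $r^2$. \textbf{Section~\ref{sec-prelim}} fixes notation and states the two outside inputs. \textbf{Section~\ref{sec-peel}} defines a peeling exploration and proves one first moment estimate for it.

\textbf{Section~\ref{sec-geo}} is the core of the paper. We attach to each interval of the interface a random size $W$, whose mean is at most a constant times the length of the interval. A geodesic which visits the interval can be re-routed past it with at most three new crossings and extra length $O(\sqrt W)$. Moreover, the detour rejoins the geodesic on an excursion away from the interface of length at least a constant times $\sqrt W$. We charge the detour to this excursion.

Suppose that all of the sizes lie between $\delta' r^2$ and $\delta r^2$. Then only excursions of length $\gtrsim\sqrt{\delta'}r$ are charged, and each pays at most $O(\sqrt\delta r)$. If we do this for $m$ consecutive ranges of sizes, each excursion pays in total at most a constant times its length. So for one of the ranges the total cost is $O(1/m)$ times the length of the geodesic. The first moment bound leaves only a bounded number of intervals whose size is too large, however small $\delta'$ is. These are bypassed at negligible cost.

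\textbf{Section~\ref{sec-proof}} deduces the theorems by a compactness argument.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Notational conventions}
\label{sec-notation}

The letter $C$ denotes a universal constant which may change from line to line. A path $\gamma$ in a graph has length $|\gamma|$ and is at the vertex $\gamma(t)$ at time $t\in\{0,\dots,|\gamma|\}$. An \emph{arc} is a finite interval of the boundary of a map.

We identify each integer $x\in\BB I$ with the corresponding interface vertex of $G$. An \emph{excursion} of a path in $G$ is a segment between two consecutive visits to interface vertices. The \emph{position} of a boundary vertex of $Q$ is defined by $\pi(\lambda_\pm(x))=x$, where $x\geq0$ in the cone case. Thus glued vertices have equal positions, $\pi$ changes by one along each boundary edge, and $\pi$ takes each value at most twice.

Let $D$ be the graph distance in $G$. A \emph{piece} is a path in $G$ which is the image of a path in $Q$. In particular, any segment of an excursion is a piece. Let $D_k(u,v)\in[0,\infty]$ be the least length of a path from $u$ to $v$ which is a concatenation of at most $k$ pieces. Then $D\leq D_{k+1}\le D_k$ and $D_{k+l}(u,w)\leq D_k(u,v)+D_l(v,w)$.

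\subsection{Metric gluing and the GHPU metric}
\label{sec-ghpu}

We put $d_\infty=\infty$ between different components of $X$. A \emph{chain} from $u$ to $v$ is a sequence $u=u_0,v_0,u_1,v_1,\dots,u_k,v_k=v$ such that $\{v_{i-1},u_i\}=\{\eta_-(t_i),\eta_+(t_i)\}$ for some \emph{crossing parameters} $t_1,\dots,t_k\in\BB I$. Its length is $\sum_i d_\infty(u_i,v_i)$. Let $D_\infty(u,v)$ be the infimum of these lengths. The \emph{metric gluing} is $X/\{D_\infty=0\}$ with the metric $D_\infty$. It is a length space, because the components of $X$ are.

The following definitions are from~\cite{GM17}. The GHPU distance between two compact metric spaces, each with a finite measure and a curve, is the infimum, over isometric embeddings into a common space, of the sum of the Hausdorff, Prokhorov, and uniform distances. Now take a boundedly compact length space with a locally finite measure and a curve $\eta$; a curve indexed by $[0,\infty)$ is extended to be constant at negative times. The \emph{$\varrho$-truncation} is the closed ball of radius $\varrho$ about $\eta(0)$, with the restricted metric and measure. Its curve is $\eta$, stopped in each time direction when it first reaches distance $\varrho$ from $\eta(0)$ or when $|t|=\varrho$, whichever comes first. The \emph{local GHPU distance} is the integral against $e^{-\varrho}d\varrho$ of the minimum of $1$ and the GHPU distance between the $\varrho$-truncations. It defines a Polish topology.

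\subsection{The scaling limit of one half-plane}
\label{sec-input}

Our first input is~\cite[Theorem~1.12]{GM17}: \emph{with the scaling~\eqref{eqn-scaling}, the \UI{} decorated by its boundary path converges in law in the local GHPU topology to the Brownian half-plane.} The construction of the limit is not needed here.

We use this through~\cite[Proposition~1.9]{GM17}. \emph{If a sequence converges in the local GHPU topology, then its terms and its limit can be embedded isometrically in one boundedly compact space so that the following hold. The balls about the marked points converge in the Hausdorff sense for every radius, the measures restricted to these balls converge weakly for all but countably many radii, and the curves converge locally uniformly.}

In particular, fix $L>0$ and a \UI{} with boundary path $\lambda$. Let $r\,\omega_r(\delta)$ be the largest graph distance between $\lambda(x)$ and $\lambda(y)$ over integers $x,y\in[-Lr^2,Lr^2]$ with $|x-y|\leq\delta r^2$. Since the limiting boundary path is continuous,
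\begin{equation}\label{eqn-equicont}
\lim_{\delta\to0}\limsup_{r\to\infty}\BB P[\omega_r(\delta)>\ep]=0,\qquad\forall \ep>0 .
\end{equation}

\subsection{Peeling}
\label{sec-peeling-input}

Our second input is~\cite[Sections~2.1 and~2.3]{AC}. The \UI{} is locally finite and one-ended, and its law is invariant under moving the root along the boundary. To \emph{peel} at a boundary edge $e$ is to remove the face incident to $e$ together with everything that it separates from infinity. What remains is a quadrangulation with infinite simple boundary. In its boundary a \emph{covered arc} of $\op{Co}$ edges, which contains $e$, has been replaced by an \emph{exposed arc} of $\op{Ex}\leq3$ edges with the same endpoints. The inner vertices of the covered arc are removed, and removed edges meet the remaining map only on the exposed arc.

\emph{Given the removed part, the remaining map is a \UI. Moreover,
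\begin{equation}\label{eqn-peel}
\BB E[\op{Ex}-\op{Co}]=0,\qquad \BB P[\op{Co}\geq k]\leq Ck^{-3/2},
\end{equation}
and the right endpoint of $e$ is removed with probability $q>0$.}

By iteration, the same holds at each step, and at each finite stopping time, of an exploration in which every peeled edge is chosen as a function of the past.

\section{Peeling the glued map}
\label{sec-peel}

In this section we bound how far along the boundary a path of a given length can travel. We will need this both for $G$ and for the part of $G$ left over by an exploration. To cover both, we encode the gluing by a function on the boundary.

\subsection{Peeling process for a height function}
\label{sec-process}

Let $U$ be the disjoint union of one or two independent copies of the \UI. A \emph{height function} is a deterministic integer-valued function $h$ on the boundary vertices of $U$ such that
\begin{itemize}
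\item $h$ changes by at most one along each boundary edge;
\item $\{h\leq0\}$ is finite, and each positive value is taken at most $8$ times.
\end{itemize}
An \emph{$h$-path} is a path in $U$ which may also jump between boundary vertices of equal height. Jumps do not count toward its length.

The state of the exploration is a pair $(U',a)$, consisting of the unexplored map and an integer \emph{level}. Initially it is $(U,0)$. A vertex of $\bdy U'$ is \emph{dormant} if it is a vertex of $\bdy U$ of height greater than $a$, and \emph{active} otherwise. A vertex of $U$ is \emph{reached} if it is active or has been removed. In one \emph{step} we peel $U'$ at an edge with an active endpoint. If the covered arc contains dormant vertices, we then raise $a$ to the largest of their heights.

Reached vertices stay reached. A dormant vertex has never been on a covered arc, and after a step the whole exposed arc is active. Hence the following hold at all times, and they are preserved if the level is raised by hand.
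\begin{enumerate}[({I}1)]
\item A vertex of $\bdy U$ is reached if and only if its height is at most $a$.
\item Each edge of $U$ with an unreached endpoint belongs to $U'$.
\item The two edges of $\bdy U'$ at a dormant vertex are edges of $\bdy U$. So a dormant vertex which is next to an active one on $\bdy U'$ has height $a+1$.
\end{enumerate}
For an active vertex $v$, let $\Delta(v)\geq1$ be its distance along $\bdy U'$ to the dormant set.

The steps are grouped into \emph{layers}. At the start of a layer, we declare the active vertices to be \emph{old}. As long as some old vertex has not been removed, we choose one such vertex $v$ with $\Delta(v)$ maximal, breaking ties by a fixed rule, and peel at the edge to the left of $v$. Each step removes $v$ with conditional probability $q$, so the layer ends a.s. Let $a_\rho$ be the level and $P_\rho$ the number of active vertices after $\rho$ layers.

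\begin{lem}\label{lem-contain}
Each $h$-path of length at most $\rho$ started in $\{h\leq0\}$ consists of edges removed in the first $\rho$ layers, and it visits $\bdy U$ only at heights at most $a_\rho$.
\end{lem}
\begin{proof}
A vertex which is reached after $i$ layers has been removed, with all of its edges, after $i+1$ layers. Its neighbors are then reached, by (I2). By (I1), a jump from a reached vertex lands on a reached vertex. The lemma follows by induction and (I1).
\end{proof}

\subsection{First moment bounds}

\begin{lem}\label{lem-moment}
If $\#\{h\leq0\}\leq\ell$ and $1\leq\rho\leq\sqrt\ell$, then
\[
\BB E[a_\rho]\leq C\rho\sqrt\ell\qquad\text{and}\qquad \BB E[(P_\rho-\ell)_+]\leq C(\rho\ell)^{2/3}.
\]
\end{lem}
\begin{proof}
\textit{Step 1: one peeling step.} Consider a step at the vertex $v$, made when $k$ old vertices remain. By (I3), at most $16$ boundary edges join an active vertex to a dormant one. So at most $16j$ active vertices have $\Delta\leq j$, and the choice of $v$ gives $\Delta(v)\geq k/16$.

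Follow the covered arc from $v$ to one of its dormant vertices. This takes at most $\op{Co}$ edges. The last entrance into the dormant set occurs after at least $\Delta(v)$ edges, and at height $a+1$. Hence the level rises by at most $(\op{Co}-\Delta(v)+1)_+$. By~\eqref{eqn-peel}, the conditional mean of the rise is at most $Ck^{-1/2}$.

Raising the level by one activates at most $8$ vertices. Once the level has been raised, the step replaces $\op{Co}+1$ active vertices by $\op{Ex}+1$ active vertices. So the number of active vertices increases by at most $\xi$ plus $8$ times the rise, where $\xi:=\op{Ex}-\op{Co}$. The variables $\xi$ of successive steps are i.i.d.\ and centered.

\step{Step 2: layers.} Within a layer, the expected number of steps made while exactly $k$ old vertices remain is at most $1/q$. We sum over $k\leq P_i$. Given the first $i$ layers, the next layer has at most $CP_i$ steps in expectation, and raises the level by at most $C\sqrt{P_i}$ in expectation. By Wald's identity and Jensen's inequality,
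\[
\BB E[P_{i+1}]\leq\BB E[P_i]+C\,\BB E[P_i]^{1/2}.
\]
Thus $\BB E[P_i]^{1/2}\leq\sqrt\ell+Ci\leq C\sqrt\ell$ for $i\leq\rho$. Summing over layers gives $\BB E[a_\rho]\leq C\rho\sqrt\ell$. It also gives $\BB E[J]\leq C\rho\ell$, where $J$ is the number of steps in the first $\rho$ layers.

\step{Step 3: fluctuations.} Let $Z_j$ be the sum of the first $j$ variables $\xi$, so that $P_\rho\leq\ell+Z_J+8a_\rho$. Put $b=(\rho\ell)^{2/3}$ and $f(z)=\sqrt{z^2+b^2}$. Since $|f'|\leq1$ and $0\leq f''\leq1/b$, the estimates~\eqref{eqn-peel} give
\[
\BB E[f(z+\xi)]-f(z)\leq\BB E\big[\min(\xi^2/b,\,2|\xi|)\big]\leq Cb^{-1/2},\qquad\forall z\in\BB R.
\]
By optional stopping and Fatou's lemma, $\BB E|Z_J|\leq\BB E[f(Z_J)]\leq b+Cb^{-1/2}\BB E[J]\leq Cb$. Finally, $\rho\sqrt\ell\leq b$ because $\rho\leq\sqrt\ell$.
\end{proof}

Let $I$ be an interval of at most $\ell$ integers and let $h=\op{dist}(\pi,I)$. Each path in $G$ lifts to an $h$-path in $Q$. So the two lemmas and Markov's inequality give, for $1\leq\rho\leq\sqrt\ell$ and $b>0$,
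\begin{equation}\label{eqn-spread}
\BB P\big[\exists\text{ interface vertices } x\in I \text{ and } y \text{ with }\op{dist}(y,I)\geq b,\ D(x,y)\leq\rho\big]\leq C\rho\sqrt\ell/b .
\end{equation}
Taking $I=[-Lr^2/2,Lr^2/2]$ and $b=Lr^2/2$, we get for each $R>0$ that
\begin{equation}\label{eqn-local}
\lim_{L\to\infty}\limsup_{r\to\infty}\BB P\big[\exists\text{ an interface vertex $y$ with }|y|>Lr^2,\ D(0,y)\leq Rr\big]=0 .
\end{equation}

\section{Re-routing geodesics in the glued map}
\label{sec-geo}

The goal of this section is the following proposition. It and~\eqref{eqn-local} are the only estimates needed in Section~\ref{sec-proof}.

\begin{prop}\label{prop-few}
For each $R,\ep>0$ there is a $k\in\BB N$ such that for all large $r$, with probability at least $1-\ep$,
\[
D_k(u,v)\leq D(u,v)+\ep r\qquad\text{for all vertices $u,v$ of $G$ with } D(0,u),\,D(0,v)\leq Rr .
\]
\end{prop}

We deduce it in Section~\ref{sec-reroute} from a statement about a single interval, which is proved in Section~\ref{sec-good}.

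\begin{prop}\label{prop-detour}
There are universal constants $c,C,\ell_0>0$ with the following property. For each interface vertex $x_0$ and each integer $\ell\geq\ell_0$, there is a random variable $W\geq\ell$ with $\BB E[W]\leq C\ell$ such that a.s.\ the following holds. Let $\gamma$ be a geodesic of $G$ from $x$ to $y$, where $x,y$ are interface vertices with $|x-x_0|,|y-x_0|>2W$. Suppose that $\gamma(t)$ is an interface vertex in $I:=[x_0-\ell,x_0+\ell]$. Then there is a time $t'>t$ such that
\begin{enumerate}
\item an excursion of $\gamma$ of length at least $c\sqrt W$ ends at time $t'$, and $\gamma$ does not visit $I$ from time $t'$ on;
\item $D_{k+3}(x,\gamma(t'))\leq D_k(x,\gamma(t))+(t'-t)+C\sqrt W$ for each $k\in\BB N$.
\end{enumerate}
\end{prop}

\subsection{Existence of a good scale}
\label{sec-good}

Fix $x_0$ and $\ell$. We explore $Q$ with the height function $|\pi-x_0|$, starting from level $\ell$. At level $a$, the dormant set consists of two rays in each component and, in the cone case, at most one finite interval. By (I3),
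\begin{equation}\label{eqn-arcs}
\text{the active set is a union of at most two arcs, each containing $\lambda_-(x_0+a)$ or $\lambda_+(x_0+a)$.}
\end{equation}
These two vertices are glued to each other in $G$.

The exploration runs in \emph{stages} $i=0,1,\dots$, which depend on a constant $\theta\in(0,1)$. At the start of stage $i$ we have a state $(U_i,\alpha_i)$, an active set $A_i$, and an integer \emph{size} $W_i\geq\max(\alpha_i,\#A_i)$. Let $\mcl F_i$ be the $\sigma$-algebra generated by the exploration up to this time. Initially $(U_0,\alpha_0)=(Q,\ell)$ and $W_0=4\ell+2$. In stage $i$, writing $W=W_i$, we raise the level by $w:=\lceil\theta W\rceil$ and then peel $\rho:=\lfloor\theta\sqrt W\rfloor$ layers. We then set
\[
W_{i+1}:=\max(W_i,\alpha_{i+1},\#A_{i+1}).
\]

To describe a stage from the point of view of $U_i$, define $H$ on the boundary of $U_i$, at the start of the stage, by
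\[
H:=|\pi-x_0|-\alpha_i\ \text{ on dormant vertices},\qquad H:=1-\Delta\ \text{ on active vertices}.
\]
By (I3) and~\eqref{eqn-arcs}, $H$ changes by at most one along boundary edges and takes each value at most $4$ times. Also $H>-W$ and $A_i=\{H\leq0\}$. The \emph{window} $A_i^+:=\{H\leq w\}$ is the active set just after the level is raised. It has at most $W+4w\leq5W$ vertices. Given $\mcl F_i$, the components of $U_i$ are independent copies of the \UI, and the stage consists of $\rho$ layers of the exploration of $U_i$ with height function $H-w$.

Let $K\geq1$ and $\kappa\in(0,\theta)$ be two further constants, and put $s:=\lfloor\kappa^3\sqrt W\rfloor\leq\rho$. We call stage $i$ \emph{good} if the following are true.
\begin{enumerate}[({G}1)]
\item Any two vertices on the same arc of $A_i^+$ are joined by a path of length at most $K\sqrt W$ made of edges removed during the stage.
\item Each $H$-path in $U_i$ from $A_i$ to $\{H>w\}$ which visits $\bdy U_i$ at least once every $s$ steps has length greater than $3K\sqrt W$.
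\end{enumerate}
This event belongs to $\mcl F_{i+1}$. For (G1) this is clear. A path which violates (G2) can be stopped at its first visit to $\{H>w\}$. It is then a concatenation of $H$-paths of length at most $s\leq\rho$ started in $A_i^+$. By Lemma~\ref{lem-contain}, all of its edges are removed during the stage.

\begin{lem}\label{lem-stage}
The constants $\theta,K,\kappa,\ell_0$ can be chosen so that for each $x_0$, each $\ell\geq\ell_0$, and each $i$,
\[
\BB E[W_{i+1}-W_i\mid\mcl F_i]\leq W_i/4\qquad\text{and}\qquad\BB P[\text{stage $i$ is not good}\mid\mcl F_i]\leq1/4 .
\]
\end{lem}
\begin{proof}
We condition on $\mcl F_i$ throughout, and choose the constants in the order listed. Since $\ell_0$ is chosen last and $W\geq\ell_0$, we may assume at each point that $W$ is large.

\step{Step 1: choice of $\theta$.} We have $W_{i+1}-W\leq(\alpha_{i+1}-\alpha_i)+(\#A_{i+1}-W)_+$. By Lemma~\ref{lem-moment}, applied to $H-w$ with $W+4w$ in place of $\ell$, the mean of the right side is at most
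\[
5w+C\rho\sqrt W+C(\rho W)^{2/3}\leq C\theta^{2/3}W .
\]
We fix $\theta$ so that this is at most $W/4$.

\step{Step 2: choice of $K$.} Apply~\eqref{eqn-equicont} with $r=\sqrt W$ and $L=5$ to each arc of $A_i^+$. We get a $\delta>0$, depending only on $\theta$, such that the following holds with probability at least $7/8$. Any two vertices at most $\delta W$ apart on an arc of $A_i^+$ are joined by a path in $U_i$ of length at most $\rho$. By Lemma~\ref{lem-contain}, the edges of such a path are removed during the stage. Concatenating at most $10/\delta+1$ of these paths gives (G1) with $K=10/\delta+1$.

\step{Step 3: choice of $\kappa$.} Put $b:=\lfloor\kappa^4W\rfloor$. Partition the integers in $(-W,w]$ into at most $3W/b$ intervals $B$, each with at most $b$ elements. Let $O_B$ be the largest value of $\op{dist}(H,B)$ at a boundary vertex which can be joined to $\{H\in B\}$ by an $H$-path of length at most $s$. (Put $O_B=0$ if $\{H\in B\}$ is empty.) The function $h=\op{dist}(H,B)$ is a height function with $\#\{h\leq0\}\leq4b$, and each $H$-path is an $h$-path. Since $s\leq\sqrt{4b}$, Lemmas~\ref{lem-contain} and~\ref{lem-moment} give $\BB E[O_B]\leq Cs\sqrt b$. Therefore
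\begin{equation}\label{eqn-overshoot}
\BB E\Big[\sum_BO_B\Big]\leq CWs/\sqrt b\leq C\kappa W .
\end{equation}

Suppose that a path violates (G2), and stop it at its first visit to $\{H>w\}$. Cut it into segments, ending each segment at the last boundary visit within $s$ steps of its start. Any two consecutive segments have total length greater than $s$. So the number $N$ of segments is at most $6K\sqrt W/s+1$, which gives $Nb\leq CK\kappa W$.

Each integer in $[1,w]$ lies between the heights of the two ends of some segment. It is therefore within distance $O_B$ of the interval $B$ which contains the starting height of that segment. At most $N$ intervals arise in this way, so
\[
\theta W\leq w\leq Nb+2\sum_BO_B\leq CK\kappa W+2\sum_BO_B .
\]
By~\eqref{eqn-overshoot} and Markov's inequality, this has probability at most $CK\kappa/\theta$. We fix $\kappa$ so that this bound is at most $1/8$.
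\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-detour}]
\textit{Step 1: size of the first good stage.} Let $\tau$ be the index of the first good stage, so that $\{\tau\geq i\}\in\mcl F_i$. Since $W_{i+1}\geq W_i$, Lemma~\ref{lem-stage} gives
\[
\BB E[W_{i+1}\mathbf 1_{\tau\geq i+1}]\leq\BB E[(W_{i+1}-W_i)\mathbf 1_{\tau\geq i}]+\BB E[W_i\mathbf 1_{\tau\geq i+1}]\leq\tfrac12\BB E[W_i\mathbf 1_{\tau\geq i}] .
\]
Hence $\tau<\infty$ a.s., and $W:=W_\tau$ satisfies $\BB E[W]\leq\sum_i2^{-i}W_0\leq C\ell$.

From now on $H,w,s$ refer to stage $\tau$, and we identify vertices of $Q$ with their images in $G$. Let $F$ be the set of vertices reached at the start of this stage. By (I1), two glued vertices are either both in $F$ or both outside it. Also $F$ contains the interface vertices in $I$, and it contains neither $x$ nor $y$. By (I2), any edge of $G$ between $F$ and its complement has an endpoint in $A_\tau$. By (G1) and~\eqref{eqn-arcs},
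\begin{equation}\label{eqn-window}
D_2(u,v)\leq2K\sqrt W,\qquad\forall u,v\in A_\tau^+ .
\end{equation}

\step{Step 2: a long excursion.} Let $\sigma_0\geq t$ be the last time at which $\gamma$ is in $F$. By (I1) and (I2), the rest of $\gamma$ lifts to an $H$-path in $U_\tau$ started from $A_\tau$. Let $\sigma_1<\dots<\sigma_p$ be the successive later times at which $\gamma$ is at an interface vertex, up to and including the first one at which $H>w$. Such a time exists because $H(y)>2W-\alpha_\tau\geq w$.

The vertices $\gamma(\sigma_0),\dots,\gamma(\sigma_{p-1})$ lie in $A_\tau^+$. Since $\gamma$ is a geodesic,~\eqref{eqn-window} gives $\sigma_{p-1}-\sigma_0\leq2K\sqrt W$. If every gap $\sigma_{j+1}-\sigma_j$ were at most $s$, then $\gamma|_{[\sigma_0,\sigma_p]}$ would have length at most $3K\sqrt W$, contradicting (G2). So there is a $j<p$ with $\sigma_{j+1}-\sigma_j\geq s+1\geq\kappa^3\sqrt W$. The first assertion holds with $t':=\sigma_{j+1}$ and $c:=\kappa^3$.

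\step{Step 3: the detour.} Suppose that $D_k(x,\gamma(t))<\infty$, and take a path which attains it. This path starts outside $F$ and ends in $F$, so it passes through some $u\in A_\tau$. Follow it up to $u$. Then go to $\gamma(\sigma_j)$ using~\eqref{eqn-window}, and follow the piece $\gamma|_{[\sigma_j,t']}$. The resulting path has at most $k+3$ pieces, and its length is at most $D_k(x,\gamma(t))+2K\sqrt W+(t'-t)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-few}}
\label{sec-reroute}

It suffices to prove the proposition with $C\ep$ in place of $\ep$, both in the error and in the probability. Each probability bound below holds for all large $r$.

\step{Step 1: choice of scales.} By~\eqref{eqn-local}, there is an $L\geq1$ such that with probability at least $1-\ep$, all interface vertices within distance $2Rr$ of $0$ lie in $[-Lr^2,Lr^2]$. Define $\omega_r$ as in~\eqref{eqn-equicont}, for this $L$ and the curve $\lambda_+$. Then $D_1(x,y)\leq r\,\omega_r(\delta)$ for interface vertices $x,y\in[-Lr^2,Lr^2]$ with $|x-y|\leq\delta r^2$. Choose $\delta_0\in(0,1)$ so that $\omega_r(6\delta_0)\leq\ep$ with probability at least $1-\ep$.

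Let $m:=\lceil R/\ep\rceil$. We choose $\delta_1,\dots,\delta_m$ in turn, with $\delta_j\leq\delta_{j-1}/4$. Put $\ell_j:=\lceil\delta_jr^2\rceil$. A \emph{$j$-block} is an interval $[x_0-\ell_j,x_0+\ell_j]$ with $x_0\in\ell_j\BB Z\cap\BB I\cap[-Lr^2,Lr^2]$. There are at most $3L/\delta_j$ of them, and they cover $\BB I\cap[-Lr^2,Lr^2]$. Each has a size $W$ given by Proposition~\ref{prop-detour}, and we call it \emph{exceptional} if $W>\delta_{j-1}r^2$.

By Markov's inequality, the expected number of exceptional $j$-blocks is at most
\[
\frac{3L}{\delta_j}\cdot\frac{C\ell_j}{\delta_{j-1}r^2}\leq\frac{CL}{\delta_{j-1}} .
\]
So with probability at least $1-\ep/m$ there are at most $M_j:=CLm/(\ep\delta_{j-1})$ of them. Since $M_j$ does not depend on $\delta_j$, we can now choose $\delta_j$ so that $\omega_r(3\delta_j)\leq\ep/M_j$ with probability at least $1-\ep/m$.

All of these events occur simultaneously with probability at least $1-4\ep$. Assume that they do; the rest of the argument is deterministic.

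\step{Step 2: re-routing at one range of scales.} A geodesic between $u$ and $v$ has length at most $2Rr$ and stays within distance $2Rr$ of $0$. If it avoids the interface, it is a piece. Otherwise its parts before the first and after the last visit to the interface are pieces. So it is enough to treat the remaining part $\gamma$. This is a geodesic between interface vertices $x$ and $y$ which meets the interface only in $[-Lr^2,Lr^2]$.

Fix $j\in\{1,\dots,m\}$. The \emph{special} intervals are the exceptional $j$-blocks and the two intervals of radius $3\delta_0r^2$ about $x$ and $y$. We move along $\gamma$, starting at time $0$. From a time $t<|\gamma|$ at which $\gamma$ is on the interface, we pass to a later such time $t'$ as follows.
\begin{enumerate}[(a)]
\item Suppose that $\gamma(t)$ lies in a special interval. Let $\sigma$ be the time of the last visit of $\gamma$ to this interval. Let $t'$ be the next time after $\sigma$ at which $\gamma$ is on the interface, or $t'=\sigma$ if $\sigma=|\gamma|$. The \emph{cost} of the move is $D_1(\gamma(t),\gamma(\sigma))$.
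\item Otherwise $\gamma(t)$ lies in a non-exceptional $j$-block, with center $x_0$ and size $W$. Since $\ell_j\leq W\leq\delta_0r^2$, both $x$ and $y$ are more than $2W$ from $x_0$. Let $t'$ be given by Proposition~\ref{prop-detour}. The \emph{cost} of the move is $C\sqrt W$.
\end{enumerate}
In both cases,
\[
D_{k+3}(x,\gamma(t'))\leq D_k(x,\gamma(t))+(t'-t)+\text{cost},\qquad\forall k\in\BB N .
\]
No interval is used in two moves, so we arrive at time $|\gamma|$ after at most $3L/\delta_m+2$ moves. The moves of type (a) cost at most $2\ep r+M_j\cdot\ep r/M_j=3\ep r$ in total.

Put $\beta_j:=c\sqrt{\delta_j}\,r$. In a move of type (b) we have $\beta_j\leq c\sqrt W\leq\beta_{j-1}$, and an excursion of length at least $c\sqrt W$ ends at time $t'$. Different moves have different times $t'$, and so different excursions. Let $e_1,e_2,\dots$ be the lengths of all of the excursions of $\gamma$. With $k:=3\lceil 3L/\delta_m\rceil+7$, we obtain
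\begin{equation}\label{eqn-charge}
D_k(x,y)\leq|\gamma|+3\ep r+CS_j,\qquad\text{where}\quad S_j:=\sum_i\min(e_i,\beta_{j-1})\mathbf 1_{e_i\geq\beta_j}.
\end{equation}

\step{Step 3: pigeonhole.} Consider the contribution of one excursion, of length $e$, to $S_1+\dots+S_m$. At most one $j$ satisfies $\beta_j\leq e<\beta_{j-1}$, and it contributes $e$. Each $j$ with $\beta_{j-1}\leq e$ contributes $\beta_{j-1}$. Since $\beta_j\leq\beta_{j-1}/2$, these terms add up to at most $2e$. Hence
\[
\sum_{j=1}^mS_j\leq3\sum_ie_i=3|\gamma|\leq6Rr .
\]
So some $j$ has $S_j\leq6Rr/m\leq6\ep r$. For this $j$,~\eqref{eqn-charge} gives $D_k(x,y)\leq D(x,y)+C\ep r$. Restoring the first and last pieces gives $D_{k+2}(u,v)\leq D(u,v)+C\ep r$. \qed

\section{Proof of main theorems}
\label{sec-proof}

We now prove Theorems~\ref{thm-zip}--\ref{thm-cone} together. It suffices to show that every subsequence has a further subsequence along which $\frk G^n\to\frk X$ in law.

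\subsection{Setup}

Let $(Q^n,d^n,\mu^n,\eta^n_\pm)$ be a copy of $Q$ with the scaling~\eqref{eqn-scaling}. Let $D^n$ and $D^n_k$ be the rescaled versions of $D$ and $D_k$, viewed as functions of pairs of points and of vertices of $Q^n$, respectively. Write $o^n=\eta_+^n(0)$ and $o=\eta_+(0)$. For $R\in\BB N$, define
\begin{align*}
T_n(R)&:=\sup\{|t|:t\in\BB I,\ D^n(o^n,\eta_+^n(t))\leq R\},\\
k_n(R)&:=\min\{k: D_k^n(u,v)\leq D^n(u,v)+1/R\text{ for all vertices $u,v$ within $D^n$-distance $R$ of $o^n$}\}.
\end{align*}
For each $R$, these sequences are tight by~\eqref{eqn-local} and Proposition~\ref{prop-few}. By the theorems of Prokhorov and Skorokhod, we can pass to a subsequence and a coupling in which, a.s., the components of $Q^n$ converge to those of $X$ in the local GHPU topology and all of the sequences $T_n(R)$ and $k_n(R)$ converge. In particular,
\begin{equation}\label{eqn-bounded}
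\sup_nT_n(R)<\infty\quad\text{and}\quad\sup_nk_n(R)<\infty,\qquad\forall R\in\BB N .
\end{equation}
We fix such a realization and show that $\frk G^n\to\frk X$.

Embed each component of $Q^n$ and its limit as in Section~\ref{sec-input}, and write $u_n\to u$ for convergence in these embeddings. Each point of $X$ is a limit of points of $Q^n$. A sequence $u_n\in Q^n$ at bounded $d^n$-distance from the roots has a subsequence which converges to a point of $X$. Also, $\eta^n_\pm(t_n)\to\eta_\pm(t)$ whenever $t_n\to t$.

\subsection{Convergence of distances}

\begin{lem}\label{lem-dist}
If $u_n\to u$ and $v_n\to v$, then $D^n(u_n,v_n)\to D_\infty(u,v)$. For each $R$ there is an $R'$ such that, for all $n$, the $D^n$-ball of radius $R$ about $o^n$ lies within $d^n$-distance $R'$ of the roots. The same holds for $D_\infty$ and $d_\infty$.
\end{lem}
\begin{proof}
Given a chain from $u$ to $v$ in $X$, use the same crossing parameters and sides in $Q^n$. The lengths of the resulting chains converge, so $\limsup D^n(u_n,v_n)\leq D_\infty(u,v)$.

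For the other inequality we may assume that $u_n$ and $v_n$ are vertices. Take $R$ large enough that they are all within $D^n$-distance $R$ of $o^n$. By~\eqref{eqn-bounded}, they are joined by chains with a bounded number of crossings and with length at most $D^n(u_n,v_n)+1/R$. These chains stay within $D^n$-distance $3R+1$ of $o^n$, so their crossing parameters are bounded too. Pass to a subsequence which realizes the lower limit of $D^n(u_n,v_n)$, and along which the number of crossings and the sides are constant and the parameters converge. The limiting chain shows that $D_\infty(u,v)\leq\liminf D^n(u_n,v_n)+1/R$. Now let $R\to\infty$.

Finally, suppose that $D^n(o^n,z)\leq R$. Follow a geodesic from $z$ to $o^n$ until it first meets the interface. This shows that $z$ is within $d^n$-distance $R$ of $\eta^n_-(t)$ or $\eta_+^n(t)$ for some $|t|\leq T_n(R)$. The bound~\eqref{eqn-bounded} and the convergence of the curves give $R'$. The statement for $D_\infty$ follows by taking limits.
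\end{proof}

Since $D_\infty\leq d_\infty$, the lemma shows that $\frk X$ is boundedly compact and that its measure is finite on balls.

\subsection{Proof of Theorems~\ref{thm-zip}, \ref{thm-full}, and~\ref{thm-cone}}

\textit{Step 1: a common space.} Let $p_n:Q^n\to\frk G^n$ and $p:X\to\frk X$ be the quotient maps. Choose a dense sequence $(z_i)$ in $X$ and points $z_i^n\in Q^n$ with $z_i^n\to z_i$. By Lemma~\ref{lem-dist}, if $m_n\to\infty$ slowly enough then
\[
\ep_n:=\frac1n+\max_{i,j\leq m_n}\big|D^n(z_i^n,z_j^n)-D_\infty(z_i,z_j)\big|\to0 .
\]
In the disjoint union of $\frk X$ and all of the $\frk G^n$, add links of length $\ep_n$ between $p_n(z_i^n)$ and $p(z_i)$ for $i\leq m_n$. By the choice of $\ep_n$, the resulting metric space $Y$ contains $\frk X$ and each $\frk G^n$ isometrically. If $u_n\to u$, then the upper limit of the distance in $Y$ from $p_n(u_n)$ to $p(u)$ is at most $2d_\infty(u,z_i)$ for every $i$. Thus
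\begin{equation}\label{eqn-transfer}
u_n\to u\quad\Longrightarrow\quad p_n(u_n)\to p(u)\text{ in }Y .
\end{equation}

\step{Step 2: convergence of truncations.} Fix $\varrho>0$ such that $\mu\{D_\infty(o,\cdot)=\varrho\}=0$ and such that the two times at which the curve of $\frk X$ is stopped in the truncation are continuous at $\varrho$. These times are monotone in $\varrho$, so only countably many radii are excluded. We check that the $\varrho$-truncations converge in $Y$.

\emph{Balls.} By Lemma~\ref{lem-dist} and~\eqref{eqn-transfer}, any sequence of points from the $\varrho$-balls of the $\frk G^n$ has a subsequence which converges to a point of the $\varrho$-ball of $\frk X$. Conversely, each point of the open $\varrho$-ball of $\frk X$ is a limit of such points. Since $\frk X$ is a length space, the open ball is dense in the closed ball, which is compact. Hausdorff convergence follows.

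\emph{Measures.} For a bounded continuous function $f$ on $Y$, let
\[
g_n:=(f\circ p_n)\mathbf 1_{D^n(o^n,\cdot)\leq\varrho}\qquad\text{and}\qquad g:=(f\circ p)\mathbf 1_{D_\infty(o,\cdot)\leq\varrho}.
\]
By Lemma~\ref{lem-dist}, these functions vanish outside balls of a fixed radius about the roots, and we can choose the radius so that $\mu^n\to\mu$ weakly on these balls. Moreover, $g_n(u_n)\to g(u)$ whenever $u_n\to u$ and $D_\infty(o,u)\neq\varrho$. The extended continuous mapping theorem gives $\int g_n\,d\mu^n\to\int g\,d\mu$. The measure of $\frk G^n$ differs from the image of $\mu^n$ only at interface vertices, by at most $2/(4n)$ at each. By~\eqref{eqn-bounded} there are $O(n^{1/2})$ such vertices in the ball. So the restricted measures converge weakly, and hence in the Prokhorov distance.

\emph{Curves.} By~\eqref{eqn-transfer}, the interfaces converge locally uniformly in $Y$. By the choice of $\varrho$, the times at which they are stopped also converge. So the truncated curves converge uniformly.

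\medskip
The GHPU distance between the $\varrho$-truncations therefore tends to zero for all but countably many $\varrho$. By dominated convergence, $\frk G^n\to\frk X$ in the local GHPU metric. \qed

\begin{remark}
The proof also shows that the gluing identifies only the prescribed pairs of points. Let $I\subset\BB I$ be a compact interval and $b>0$. By~\eqref{eqn-spread}, Lemma~\ref{lem-dist}, and Fatou's lemma, for small $\ep$ the probability that $D_\infty(\eta_+(s),\eta_+(t))<\ep$ for some $s\in I$ and $t\in\BB I$ with $\op{dist}(t,I)>b$ is at most $C\ep|I|^{1/2}/b$. Letting $\ep\to0$, for all rational $I$ and $b$, shows that the interface of $\frk X$ is a.s.\ a simple curve. By~\eqref{eqn-bounded}, the set $\eta_-(\BB I)\cup\eta_+(\BB I)$ is closed in $X$, so a point outside it is at positive $D_\infty$-distance from every other point.

We do not recover the higher moment bounds or the reverse H\"older estimate for the interface which are obtained along the way in~\cite{GM21}. They are not part of the three theorems.
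\end{remark}

\appendix

\section{Index of notation}

\begin{itemize}
\item $Q$, $G$, $\lambda_\pm$, $\BB I$: unglued map, glued map, the two sides of the interface, and its index set; Section~\ref{sec-results}.
\item $X$, $\eta_\pm$, $\frk X$: unglued continuum space, the two sides of its interface, and the gluing; Section~\ref{sec-results}.
\item $\pi$, $D$, $D_k$: boundary position, distance in $G$, and distance using at most $k$ pieces; Section~\ref{sec-notation}.
\item $\omega_r$: modulus of continuity of distances along the boundary; Section~\ref{sec-input}.
\item $a_\rho$, $P_\rho$, $\Delta$: level, number of active vertices, and distance to the dormant set; Section~\ref{sec-process}.
\item $W_i$, $A_i$, $A_i^+$, $H$: size, active set, window, and heights in stage $i$; Section~\ref{sec-good}.
\end{itemize}

\begin{thebibliography}{BMR19}

\bibitem[AC15]{AC}
O.~Angel and N.~Curien.
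\newblock Percolations on random maps I: Half-plane models.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51(2):405--431, 2015.

\bibitem[BMR19]{BMR}
E.~Baur, G.~Miermont, and G.~Ray.
\newblock Classification of scaling limits of uniform quadrangulations with a boundary.
\newblock {\em Ann. Probab.}, 47(6):3397--3477, 2019.

\bibitem[CC16]{CC}
A.~Caraceni and N.~Curien.
\newblock Self-avoiding walks on the UIPQ.
\newblock arXiv:1609.00245, 2016.

\bibitem[CM15]{CM}
N.~Curien and G.~Miermont.
\newblock Uniform infinite planar quadrangulations with a boundary.
\newblock {\em Random Structures Algorithms}, 47(1):30--58, 2015.

\bibitem[DK88]{DK}
B.~Duplantier and I.~Kostov.
\newblock Conformal spectra of polymers on a random surface.
\newblock {\em Phys. Rev. Lett.}, 61:1433--1437, 1988.

\bibitem[GM17]{GM17}
E.~Gwynne and J.~Miller.
\newblock Scaling limit of the uniform infinite half-plane quadrangulation in the Gromov-Hausdorff-Prokhorov-uniform topology.
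\newblock {\em Electron. J. Probab.}, 22(84):1--47, 2017.

\bibitem[GM19]{GM19}
E.~Gwynne and J.~Miller.
\newblock Metric gluing of Brownian and $\sqrt{8/3}$-Liouville quantum gravity surfaces.
\newblock {\em Ann. Probab.}, 47(4):2303--2358, 2019.

\bibitem[GM21]{GM21}
E.~Gwynne and J.~Miller.
\newblock Convergence of the self-avoiding walk on random quadrangulations to SLE$_{8/3}$ on $\sqrt{8/3}$-Liouville quantum gravity.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 54:305--405, 2021. arXiv:1608.00956.

\bibitem[HM22]{HM}
L.~Hughes and J.~Miller.
\newblock Equivalence of metric gluing and conformal welding in $\gamma$-Liouville quantum gravity for $\gamma\in(0,2)$.
\newblock arXiv:2212.00589, 2022.

\bibitem[Kos99]{Kos}
P.~Koskela.
\newblock Removable sets for Sobolev spaces.
\newblock {\em Ark. Mat.}, 37(2):291--304, 1999.

\bibitem[LSW04]{LSW}
G.~F. Lawler, O.~Schramm, and W.~Werner.
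\newblock On the scaling limit of planar self-avoiding walk.
\newblock In {\em Fractal geometry and applications, Part 2}, volume~72 of {\em Proc. Sympos. Pure Math.}, pages 339--364. Amer. Math. Soc., 2004.

\end{thebibliography}

\end{document}
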